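\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\phi=\varphi
\let\rho=\varrho
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Embedding Subdivision Trees without the Nibble]{Embedding Subdivision Trees into Steiner Triple Systems without the Nibble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elliott and R\"odl proved that a Steiner triple system on $m\geq(1+\mu)n$ vertices contains every subdivision tree of bounded degree on $n$ vertices, provided $n$ is large. We give a short, self-contained proof of their theorem. The nibble is replaced by one second moment calculation, and the only result we quote is Azuma's inequality.
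\end{abstract}

\maketitle

\section{Introduction}

A \emph{Steiner triple system} is a 3-uniform hypergraph with exactly one edge through each pair of vertices. A \emph{hypertree} is a linear 3-uniform hypergraph with exactly one path between any two vertices. Prompted by a packing question of Frankl, Elliott and R\"odl~\cite{ER} conjectured that a Steiner triple system on $m$ vertices contains all hypertrees on $m-o(m)$ vertices. They proved this for bounded-degree members of the following class.

\begin{definition}
A hypertree $T$ is a \emph{subdivision tree} if each of its edges has a vertex of degree one. Such a $T$ arises from a graph tree $T'$ by enlarging every edge $ab$ to a triple $\{a,b,z_{ab}\}$, where the $z_{ab}$ are distinct new vertices.
\end{definition}

\begin{theorem}[Main Theorem, \cite{ER}]\label{thm:main}
Let $d$ be a positive integer and let $\mu>0$. There is $n_0=n_0(d,\mu)$ such that, for $n>n_0$, every Steiner triple system $S$ on $m\geq(1+\mu)n$ vertices contains every subdivision tree $T$ with $n$ vertices and maximum degree at most $d$.
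\end{theorem}

The proof in~\cite{ER} cuts $T$ into small pieces and sorts them by isomorphism type. It packs them by applying the Frankl--R\"odl theorem~\cite{FR} to an auxiliary hypergraph, and joins them by stars from a random reservoir. Arman, R\"odl and Sales~\cite{ARS} later treated perfect $d$-ary hypertrees. Im, Kim, Lee and Methuku~\cite{IKLM} then proved the whole conjecture, building on work of Montgomery, Pokrovskiy and Sudakov~\cite{MPS} on rainbow trees. The proofs in \cite{ER}, \cite{ARS} and~\cite{IKLM} all rely on matching theorems that come from the R\"odl nibble.

Here we prove Theorem~\ref{thm:main} without any matching theorem, and without following a random greedy process. The idea is easiest to see for matchings. Let $\nu(A)$ be the size of a largest matching of $S$ inside a vertex set $A$. Choose a random edge $K$, and then a random set $A$ of a given size that avoids $K$. Clearly
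$$\nu(A\cup K)\geq \nu(A)+1.$$
Neither $A$ nor $A\cup K$ need be uniformly distributed. However, if both they and their complements have linear size, then making them uniform changes the expectation of each side by only $O(m^{-1/2})$ (Lemma~\ref{lemma:plant}). So the expected matching number of a uniformly random set grows by at least $1-o(1)$ whenever its size grows by three. Summing these gains gives an almost perfect matching.

The proof of the theorem has four steps. In Section~\ref{sec:place} we cut $T'$ into small trees and consider maps of them into $S$ that need not be injective. In Section~\ref{sec:plant} we prove the comparison lemma just mentioned. In Section~\ref{sec:cover} we run the argument above with small trees in place of edges, and map almost all of $T$ injectively into a random set. In Sections~\ref{sec:stars} and~\ref{sec:main} we use the complement of that set to remove the remaining collisions.

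The ideas of cutting the tree and of finishing with stars in a random reservoir are taken from~\cite{ER}. Comparing a planted distribution with a uniform one is a familiar device (see~\cite{AC}), as is combining a second moment with martingale concentration (see~\cite{Fr}). Our argument is also similar in spirit to the interpolation method~\cite{BGT} and to ``bounded independence plus noise''~\cite{HLV}. We have not seen these ideas used in place of the nibble before.

Throughout, $d$, $\mu$, $S$ and $T$ are as in the theorem, and $V=V(S)$. We fix constants $\epsilon$, $\gamma$ and an integer $\ell$ by
\begin{equation}\label{eq:const}
\epsilon=\frac{\mu}{3(1+\mu)},\qquad \gamma=\frac{\epsilon^{d+1}}{2},\qquad \ell>\frac{4(d+1)(d+2)}{\gamma},
\end{equation}
so that $n\leq(1-3\epsilon)m$. We assume that $m$ is large in terms of $d$ and $\mu$. All implied constants depend only on $d$ and $\mu$.

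\section{Cutting and Placing the Tree}\label{sec:place}

\begin{lemma}\label{lemma:cut}
By deleting at most $n/\ell$ edges, $T'$ can be split into trees $P_1,\ldots,P_s$ with at most $d\ell$ vertices each.
\end{lemma}

\begin{proof}
Root $T'$. While at least $\ell$ vertices remain, take a lowest vertex with at least $\ell$ remaining descendants (itself included), and cut off the subtree that they form. This subtree has at most $1+d(\ell-1)\leq d\ell$ vertices. Whatever is left at the end is the last piece. All pieces but the last have at least $\ell$ vertices, so the number $s-1$ of deleted edges is at most $n/\ell$.
\end{proof}

For distinct $x,y\in V$ let $x\circ y$ be the third vertex of the edge through $x$ and $y$, and put $x\circ x=x$. For each $y$, the map $x\mapsto x\circ y$ is a permutation of $V$ and is its own inverse.

\begin{definition}
For a subforest $F$ of $T'$, let $F^*=V(F)\cup\{z_{ab}:ab\in E(F)\}$. A \emph{placement} of $F$ is a map $\phi\colon F^*\to V$ with
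$$\phi(z_{ab})=\phi(a)\circ\phi(b)\qquad\text{for all } ab\in E(F).$$
\end{definition}

Every map $V(F)\to V$ extends to exactly one placement. An injective placement of $T'$ is an embedding of $T$ into $S$, so this is what we are looking for.

For $a\in V(T')$ let $E_a=\{a\}\cup\{z_{ab}:ab\in E(T')\}$. Changing the image of $a$ alters a placement only on $E_a$. A vertex $a$ of $T'$ lies in $E_a$ alone, while $z_{ab}$ lies in $E_a$ and $E_b$ alone. This gives the following.

\begin{fact}\label{fact:sep}
For any two distinct vertices of $F^*$ there is $a\in V(F)$ such that $E_a$ contains exactly one of them.
\end{fact}

Call a random $k$-subset $K$ of $V$ \emph{balanced} if, for all distinct $x,y\in V$,
$$\PP(x\in K)\leq\frac km+\frac{2k^3}{m^2}\qquad\text{and}\qquad \PP(x,y\in K)\leq\frac{2k^2}{m^2}.$$
For example, a uniformly random $k$-set is balanced.

\begin{lemma}\label{lemma:balanced}
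Let $P$ be a subtree of $T'$ with $|P^*|=k\leq 2d\ell$. Then the image of a uniformly random injective placement of $P$ is balanced.
\end{lemma}

\begin{proof}
Let $\psi$ be the placement obtained by mapping the vertices of $P$ to independent uniform elements of $V$. If $\beta\in P^*\cap E_a$, then $\psi(\beta)$ is uniform even when the images of all vertices of $P$ other than $a$ are given, and these images determine $\psi$ outside $E_a$. By Fact~\ref{fact:sep}, the variables $\psi(\alpha)$, $\alpha\in P^*$, are therefore uniform and pairwise independent.

Hence the image of $\psi$ contains a given vertex with probability at most $k/m$, and a given pair with probability at most $k^2/m^2$. Also, $\psi$ is injective with probability at least $1-k^2/m$. Conditioning on this event multiplies probabilities by at most $1+2k^2/m\leq 2$.
\end{proof}

\section{Planting a Random Set}\label{sec:plant}

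Let $U_u$ denote a uniformly random $u$-subset of $V$. A function on $u$-sets is \emph{$L$-Lipschitz} if exchanging one element for another changes its value by at most $L$. We recall the standard concentration bounds for such functions.

\begin{fact}\label{fact:conc}
If $g$ is $L$-Lipschitz and $t>0$, then
$$\Var g(U_u)\leq L^2m\qquad\text{and}\qquad \PP\big(g(U_u)\leq \EE g(U_u)-t\big)\leq e^{-t^2/(2L^2m)}.$$
\end{fact}

\begin{proof}
Reveal the elements of $U_u$ one at a time. If $x$ and $y$ are two candidates for the next element, then transposing $x$ and $y$ matches up the outcomes that follow them, and changes $g$ by at most $L$. So the Doob martingale of $g(U_u)$ has at most $m$ increments, each of absolute value at most $L$. The first bound holds because the increments are uncorrelated. The second is Azuma's inequality for such a martingale~\cite[Chapter~7]{AS}.
\end{proof}

The next lemma is the heart of the proof.

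\begin{lemma}\label{lemma:plant}
Let $1\leq k\leq 2d\ell$ and $\epsilon m\leq u\leq m$. Let $K$ be a balanced random $k$-set and, given $K$, let $X$ be uniform among the $u$-sets containing $K$. Then every $1$-Lipschitz function $g$ satisfies
$$\EE g(X)=\EE g(U_u)+O(m^{-1/2}).$$
\end{lemma}

\begin{proof}
Take $U=U_u$ independent of $K$. Let $r_j$ be the probability that $U$ contains a given $j$-set. Since $u\geq\epsilon m$, we have $r_k\geq\epsilon^k/2$. For a $u$-set $A$ put $\rho(A)=\PP(K\subset A)/r_k$. Then
$$\PP(X=A)=\frac{\PP(K\subset A)}{\binom{m-k}{u-k}}=\rho(A)\,\PP(U=A).$$
Thus $\EE\rho(U)=1$ and
$$\EE g(X)-\EE g(U)=\Cov\big(g(U),\rho(U)\big).$$
As $\Var g(U)\leq m$, by the Cauchy--Schwarz inequality it is enough to show that
\begin{equation}\label{eq:second}
\EE\rho(U)^2=1+O(m^{-2}).
\end{equation}

Let $K'$ be an independent copy of $K$, and let $Z=|K\cap K'|$. Then
$$\EE\rho(U)^2=\frac{\PP(K\cup K'\subset U)}{r_k^2}=\frac{\EE\, r_{2k-Z}}{r_k^2}.$$
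Since $K$ is balanced and $\sum_x\PP(x\in K)=k$,
\begin{align*}
\EE Z&=\sum_x\PP(x\in K)^2=\frac{k^2}{m}+O(m^{-2}),\\
\EE Z(Z-1)&=\sum_{x\neq y}\PP(x,y\in K)^2=O(m^{-2}).
\end{align*}
(In the first line, the sum is at least $k^2/m$ by convexity and at most $k\max_x\PP(x\in K)$.) Moreover,
$$r_{2k-Z}=r_{2k}+(r_{2k-1}-r_{2k})Z+O\big(Z(Z-1)\big),$$
because the error vanishes for $Z\leq1$ and is always at most $1+Z$. Consequently
\begin{equation}\label{eq:universal}
\EE\rho(U)^2=\frac{r_{2k}+(r_{2k-1}-r_{2k})k^2/m}{r_k^2}+O(m^{-2}).
\end{equation}
The fraction in~\eqref{eq:universal} does not depend on the distribution of $K$. When $K$ is a uniformly random $k$-set, $\rho$ is identically $1$. So the fraction is $1+O(m^{-2})$, and~\eqref{eq:second} follows for every balanced $K$.
\end{proof}

\section{Covering a Random Set}\label{sec:cover}

\begin{lemma}\label{lemma:cover}
There is $u\leq(1-\epsilon)m$ such that, with probability at least $1/2$, the image of some placement of $T'$ contains at least $n-4m/\ell$ vertices of $U_u$.
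\end{lemma}

\begin{proof}
Take $P_1,\ldots,P_s$ from Lemma~\ref{lemma:cut}. Put $k_i=|P_i^*|\leq 2d\ell$ and $F_i=P_1\cup\cdots\cup P_i$, with $F_0$ empty. For $0\leq i\leq s$ let
$$g_i(A)=\max\big\{|\phi(F_i^*)\cap A|:\phi\text{ is a placement of }F_i\big\}$$
and
$$u_i=\lceil\epsilon m\rceil+k_1+\cdots+k_i.$$
Each $g_i$ is $1$-Lipschitz, and $\epsilon m\leq u_i\leq(1-\epsilon)m$ because $n\leq(1-3\epsilon)m$.

Fix $i\geq1$. Let $K$ be the image of a uniformly random injective placement of $P_i$, which is balanced by Lemma~\ref{lemma:balanced}. Given $K$, let $A$ be a uniformly random $u_{i-1}$-subset of $V\setminus K$. Combining this placement of $P_i$ with a best placement of $F_{i-1}$ for $A$ shows that
$$g_i(A\cup K)\geq g_{i-1}(A)+k_i.$$
Now $A\cup K$ is uniform among the $u_i$-sets containing $K$, and $V\setminus A$ is uniform among the $(m-u_{i-1})$-sets containing $K$. We apply Lemma~\ref{lemma:plant} to the first of these with the function $g_i$, and to the second with the function $B\mapsto g_{i-1}(V\setminus B)$. This gives
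$$\EE g_i(U_{u_i})\geq\EE g_{i-1}(U_{u_{i-1}})+k_i-O(m^{-1/2}).$$

Each deleted edge accounts for one vertex of $T$, so $\sum_i k_i\geq n-n/\ell$. Summing over the $s\leq m$ values of $i$ and writing $u=u_s$, we obtain
$$\EE g_s(U_u)\geq n-n/\ell-O(m^{1/2})\geq n-2m/\ell.$$
Since $g_s\leq n$, Markov's inequality shows that $g_s(U_u)\geq n-4m/\ell$ with probability at least $1/2$. Finally, $V(F_s)=V(T')$, so every placement of $F_s$ extends to a placement of $T'$.
\end{proof}

\section{Finding Stars in the Complement}\label{sec:stars}

For $x\in V$ and $B\subset V$ with $|B|\leq d$, let
$$W(x,B)=\{x\}\cup\{x\circ b:b\in B\}.$$
This set has at most $|B|+1$ elements, and exactly $|B|+1$ if $x\notin B$. Also, $y\in W(x,B)$ if and only if $x\in W(y,B)$. Hence
\begin{equation}\label{eq:few}
\text{each vertex lies in $W(x,B)$ for at most $d+1$ values of $x$.}
\end{equation}

\begin{lemma}\label{lemma:reservoir}
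Let $u\leq(1-\epsilon)m$ and $R=V\setminus U_u$. With probability $1-o(1)$, for every $B\subset V$ with $|B|\leq d$ there are at least $\gamma m$ vertices $x$ with $W(x,B)\subset R$.
\end{lemma}

\begin{proof}
The set $R$ is uniformly random of size at least $\epsilon m$. So for fixed $B$ the number of such $x$ has mean at least $(\epsilon^{d+1}-o(1))m=(2\gamma-o(1))m$. By~\eqref{eq:few} this number is a $(d+1)$-Lipschitz function of $R$. By Fact~\ref{fact:conc} it is below $\gamma m$ with probability $e^{-\Omega(m)}$, and there are only $O(m^d)$ sets $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
Fix an outcome $U$ of $U_u$ for which the conclusions of Lemmas~\ref{lemma:cover} and~\ref{lemma:reservoir} both hold, and let $R=V\setminus U$. Define the \emph{weight} of a placement of $T'$ with image $I$ to be
$$|I|-\frac{|I\cap R|}{d+2}.$$
Let $\phi$ be a placement of maximum weight, and let $I$ be its image. We show that $\phi$ is injective.

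The weight of any placement is at least the number of vertices of $U$ in its image. So $\phi$ has weight at least $n-4m/\ell$. Since $|I|\leq n$, it follows from~\eqref{eq:const} that
\begin{equation}\label{eq:used}
|I\cap R|\leq\frac{4(d+2)m}{\ell}<\frac{\gamma m}{d+1}.
\end{equation}

Suppose that $\phi(\alpha)=\phi(\beta)$ for distinct $\alpha,\beta\in V(T)$. By Fact~\ref{fact:sep} we may assume that $\beta\in E_a$ and $\alpha\notin E_a$ for some $a\in V(T')$. Let $B=\{\phi(b):ab\in E(T')\}$, so that $\phi(E_a)=W(\phi(a),B)$. At least $\gamma m$ vertices $x$ have $W(x,B)\subset R$. By~\eqref{eq:few} and~\eqref{eq:used}, one of them has
$$W(x,B)\subset R\setminus I.$$
In particular $x\notin B$, because $B\subset I$.

Move $a$ to $x$, keeping the other vertices of $T'$ where they are. The image gains the $|B|+1$ vertices of $W(x,B)$. It can lose only vertices of $W(\phi(a),B)$, and it keeps $\phi(\beta)=\phi(\alpha)$, so it loses at most $|B|$ vertices. Thus $|I|$ grows by at least $1$, while $|I\cap R|$ grows by at most $d+1$. The weight increases, which contradicts the choice of $\phi$. Hence $\phi$ is injective and embeds $T$ into $S$.
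\end{proof}

\section{Concluding Remarks}

The statement in~\cite{ER} carries the assumption $1/d\gg\mu$. The proof above works for every $d$ and every $\mu>0$.

Lemma~\ref{lemma:plant} makes no reference to $S$ or $T$. It needs only bounds on the probabilities that $K$ contains a given vertex or a given pair, and these play the role of the degree and codegree conditions in the nibble. It also applies equally to every piece of $T'$, which is why the pieces never have to be sorted by isomorphism type.

Our argument does not recover the full theorem of~\cite{IKLM}. The degree bound is needed to cut $T'$ and to find stars in $R$. The vertices of degree one are essential in Section~\ref{sec:main}, where they allow a vertex to move without disturbing anything beyond its own edges. It would be interesting to know whether planting also leads to a short proof for all hypertrees.

\begin{thebibliography}{99}

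\bibitem{AC}
D.~Achlioptas and A.~Coja-Oghlan, \emph{Algorithmic barriers from phase transitions}, Proc. 49th IEEE Symposium on Foundations of Computer Science (2008), 793--802.

\bibitem{AS}
N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ARS}
A.~Arman, V.~R\"odl, and M.~T.~Sales, \emph{Every Steiner triple system contains an almost spanning $d$-ary hypertree}, arXiv:2105.10969.

\bibitem{BGT}
M.~Bayati, D.~Gamarnik, and P.~Tetali, \emph{Combinatorial approach to the interpolation method and scaling limits in sparse random graphs}, Ann. Probab. \textbf{41} (2013), 4080--4115.

\bibitem{ER}
B.~Elliott and V.~R\"odl, \emph{Embedding hypertrees into Steiner triple systems}, J. Combin. Des. \textbf{27} (2019); arXiv:1804.08191.

\bibitem{FR}
P.~Frankl and V.~R\"odl, \emph{Near perfect coverings in graphs and hypergraphs}, European J. Combin. \textbf{6} (1985), 317--326.

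\bibitem{Fr}
A.~M.~Frieze, \emph{On the independence number of random graphs}, Discrete Math. \textbf{81} (1990), 171--175.

\bibitem{HLV}
E.~Haramaty, C.~H.~Lee, and E.~Viola, \emph{Bounded independence plus noise fools products}, SIAM J. Comput. \textbf{47} (2018), 493--523.

\bibitem{IKLM}
S.~Im, J.~Kim, J.~Lee, and A.~Methuku, \emph{A proof of the Elliott--R\"odl conjecture on hypertrees in Steiner triple systems}, Forum Math. Sigma \textbf{12} (2024); arXiv:2208.10370.

\bibitem{MPS}
R.~Montgomery, A.~Pokrovskiy, and B.~Sudakov, \emph{Embedding rainbow trees with applications to graph labelling and decomposition}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1803.03316.

\end{thebibliography}

\end{document}
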